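\documentclass[twoside]{amsart}
\usepackage{a4wide, amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cExt}{{\mathcal E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
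\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Boundedness of numerically flat bundles on proper schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that numerically flat vector bundles of fixed rank on the fibers of any proper morphism of Noetherian schemes form a bounded family. This was known for line bundles and, in higher rank, for projective morphisms. More generally, we bound nef bundles of fixed rank whose determinants are numerically bounded. The main step shows that boundedness of vector bundles descends along arbitrary proper surjections. As applications we obtain a moduli stack of finite type in characteristic zero, a uniform bound on the order of $\ell$-adic Chern classes in positive characteristic, and a finiteness theorem over finite fields.
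\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a proper scheme over a field. Numerically trivial line bundles on $X$ are parametrized by a scheme of finite type, and they remain bounded when $X$ varies in a proper family over a Noetherian base (see \cite[Expos\'e XIII, Th\'eor\`eme 4.7]{SGA6}). The passage from projective to proper schemes rests on a theorem of M.~Raynaud \cite[Expos\'e XII, Th\'eor\`eme 1.1]{SGA6}. It implies that for a surjection $Y\to X$ of proper schemes the morphism $\Pic_X\to \Pic_Y$ is of finite type.

In higher rank the role of numerically trivial line bundles is played by the numerically flat bundles of J.-P.~Demailly, T.~Peternell and M.~Schneider \cite{DPS}. These are the bundles $E$ for which both $E$ and $E^{\vee}$ are nef. They define the S-fundamental group scheme (see \cite{La11}), and they occur as the reductions of the bundles for which C.~Deninger and A.~Werner \cite{DW} construct $p$-adic parallel transport. Their boundedness was proven by A.~Langer on normal projective varieties \cite[\S 1.5]{La12}, by Deninger and Werner on reduced projective schemes \cite[\S 2]{DW}, and by M.~Fulger and Langer on the fibers of flat projective morphisms \cite[\S 3]{FL}. All these proofs go through semistability and Hilbert polynomials, so they need an ample line bundle. A proper scheme may have no nontrivial line bundle at all.

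Our main result removes the projectivity assumption (see Theorem \ref{nef-bounded} for a version for nef bundles).

\begin{Theorem}\label{main1}
Let $X\to S$ be a proper morphism of Noetherian schemes and let $r\ge 1$. Then the numerically flat vector bundles of rank $r$ on the geometric fibers of $X\to S$ form a bounded family.
\end{Theorem}

Here the morphism need not be flat, its fibers may be reducible and nonreduced, and $S$ may have mixed characteristic. We deduce the theorem from the following higher rank version of the finiteness statement in Raynaud's theorem (see Theorem \ref{descent}).

\begin{Theorem}\label{main2}
Let $S$ be a Noetherian scheme and let $f\colon Y\to X$ be a surjective morphism of proper $S$-schemes. A family of vector bundles on the geometric fibers of $X\to S$ is bounded if and only if its pullback by $f$ is bounded.
\end{Theorem}

Theorem \ref{main1} has the following consequences (see Theorems \ref{stack}, \ref{chern} and \ref{finite}).

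\begin{Corollary}\label{main3}
Fix $r\ge 1$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $X\to S$ is a flat proper morphism of Noetherian $\QQ$-schemes, then the numerically flat bundles form an open substack of the stack of rank $r$ bundles, and this substack is of finite type over $S$.
\item If $X$ is proper over an algebraically closed field of characteristic $p>0$, then a single positive integer kills $c_i(E)\in H^{2i}(X,\ZZ_{\ell}(i))$ for all numerically flat $E$ of rank $r$, all $i>0$ and all primes $\ell\ne p$.
\item If $X$ is proper over a finite field, then up to isomorphism $X$ carries only finitely many numerically flat bundles of rank $r$.
\end{enumerate}
\end{Corollary}

Two earlier works treat related questions on non-projective schemes. M.~W\"urthen \cite{Wu} showed that on a proper scheme over a finite field a numerically flat bundle becomes trivial after a finite \'etale cover and a power of Frobenius. He used $v$-descent on perfections, which controls a bundle only up to Frobenius pullback. Langer and L.~Zhang \cite{LZ} studied $F$-divided bundles on a normal proper variety $X$ by working on a projective birational model $f\colon Y\to X$ and recovering $E$ as $f_*f^*E$. This requires $f_*\cO_Y=\cO_X$.

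For a general surjection $f$, the sheaf $f_*f^*E$ is $E\otimes f_*\cO_Y$, and $f^*E$ does not determine $E$. We therefore consider all coherent sheaves $\cF$ on $X$ for which the sheaves $E\otimes \cF$ stay bounded, and we show by Grothendieck's d\'evissage that $\cO_X$ is one of them. This follows the pattern of the proof of coherence of direct images in \cite[\S 3]{EGA3}, and it is elementary. The deep inputs to Theorem \ref{main1} are Langer's boundedness theorem \cite{La04} and de Jong's alterations \cite{dJ}. The method gives no effective bounds.

\medskip

The paper is organized as follows. Section 1 collects the operations that preserve boundedness on proper schemes. In Section 2 we prove Theorem \ref{main2}, and in Section 3 we prove Theorem \ref{main1}. The last section contains the applications.

\subsection{Notation}

A \emph{geometric point} of a scheme $S$ is a morphism $s\colon \Spec K\to S$ with $K$ algebraically closed. We denote base change by a subscript, as in $X_s$, $X_T$ and $\cF_s$. A \emph{vector bundle} is a locally free coherent sheaf, and $\PP(E)$ is the scheme of its rank one quotients. To \emph{shrink} an integral scheme is to replace it by a nonempty affine open subscheme.

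A vector bundle $E$ on a proper scheme over a field is \emph{nef} if $\cO_{\PP(E)}(1)$ has nonnegative degree on every integral curve. Nefness is preserved by pullback and by field extensions, and it can be checked after a proper surjective pullback. The determinant of a nef bundle is nef. Hence the determinant of a numerically flat bundle is numerically trivial.

\section{Generalities on bounded families}

For projective morphisms the results of this section go back to Grothendieck \cite{FGA}. Some of them appear for proper morphisms in \cite[\S 2.3]{La23}. We give proofs, as we need to know that no ample line bundle is used.

\subsection{Definitions}

Let $X\to S$ be a proper morphism of Noetherian schemes.

\begin{Definition}\label{def}
A \emph{family of sheaves on $X/S$} is a class $\cS$ of pairs $(s,E)$, where $s\colon\Spec K\to S$ is a geometric point and $E$ is a coherent sheaf on $X_s$. It is \emph{bounded} if there exist an $S$-scheme $T$ of finite type and a coherent sheaf $\cE$ on $X_T$ such that for every $(s,E)\in\cS$ the point $s$ lifts to some $t\colon \Spec K\to T$ with $E\simeq \cE_t$.
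\end{Definition}

\begin{Remark}
The usual definition only asks for $t$ and the isomorphism to exist over some extension $K'$ of $K$. This is equivalent. Indeed, both are then defined over a finitely generated $K$-subalgebra of $K'$, and this subalgebra has a $K$-point.
\end{Remark}

A finite union of bounded families is bounded. For $S'\to S$ we write $\cS_{S'}$ for the family on $X_{S'}/S'$ of pairs $(s',E)$ such that $(s,E)\in\cS$, where $s$ is the image of $s'$. If $\cS$ is bounded and $S'$ is Noetherian, then $\cS_{S'}$ is bounded.

\begin{Lemma}\label{induction}
Assume that for every integral closed subscheme $Z\subset S$ there is a dominant morphism of finite type $Z'\to Z$ such that $\cS_{Z'}$ is bounded. Then $\cS$ is bounded.
\end{Lemma}

\begin{proof}
Otherwise, choose a minimal reduced closed subscheme $Z\subset S$ for which $\cS_Z$ is unbounded. Then $Z$ is integral. By Chevalley's theorem the image of $Z'$ contains a nonempty open subset $U\subset Z$. Every geometric point of $U$ lifts to $Z'$ without enlarging the field, so $\cS_U$ is bounded. The family $\cS_{Z\setminus U}$ is bounded by minimality. Hence $\cS_Z$ is bounded, a contradiction.
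\end{proof}

\subsection{Generic base change}

We repeatedly use generic flatness \cite[Th\'eor\`eme 6.9.1]{EGA4}. It says that a coherent sheaf on a scheme of finite type over an integral Noetherian scheme $T$ becomes $T$-flat after shrinking $T$.

\begin{Lemma}\label{base-change}
Let $T$ be an integral Noetherian scheme, let $V$ be a $T$-scheme of finite type, and let $\cF,\cG$ be coherent sheaves on $V$. Each of the following statements holds after shrinking $T$ to a suitable $\Spec A$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For a given homomorphism $u\colon\cF\to\cG$, the formation of $\ker u$, $\im u$ and $\coker u$ commutes with every base change.
\item For a given morphism $g\colon V\to W$ of proper $T$-schemes, the formation of all $R^ig_*\cF$ commutes with every base change.
\item If $V$ is proper over $T$, then $\cF$ is $T$-flat, and for $i=0,1$ the $A$-module $\Ext^i_V(\cF,\cG)$ is finite free with
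$$\Ext^i_V(\cF,\cG)\otimes_AK\stackrel{\simeq}{\longrightarrow}\Ext^i_{V_t}(\cF_t,\cG_t)$$
for every geometric point $t\colon\Spec K\to T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We can assume that $\cG$ and $\coker u$ are $T$-flat. Then $\im u$ is $T$-flat too. So the sequences $0\to\ker u\to\cF\to\im u\to0$ and $0\to\im u\to\cG\to\coker u\to0$ stay exact after any base change.

(2) We can assume that $\cF$ and the finitely many nonzero coherent sheaves $R^ig_*\cF$ are $T$-flat. Over an affine open subset of $W$, these sheaves are the cohomology of the alternating \v{C}ech complex of a finite affine cover. This is a bounded complex of flat $A$-modules with flat cohomology. By descending induction its modules of cycles and boundaries are flat. Hence its cohomology commutes with base change.

(3) We can assume that $\cO_V$ and $\cF$ are $T$-flat. Fix a finite affine cover of $V$, and on each member choose a resolution $P_\bullet\to\cF$ by finite free modules. By flatness $(P_\bullet)_t$ is a resolution of $\cF_t$. Let $d^j$ denote the differentials of $\cHom(P_\bullet,\cG)$. Apply (1) to $d^0$, to $d^1$ and to the map $\cHom(P_0,\cG)\to\ker d^1$. After shrinking, we get
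$$\cExt^j(\cF,\cG)_t\simeq\cExt^j(\cF_t,\cG_t)\qquad\text{for } j=0,1.$$
By (2), we can also assume that the cohomology of these two coherent sheaves commutes with base change. This settles the case $i=0$.

For $i=1$, consider the exact sequence of finite $A$-modules
$$0\to H^1(V,\cHom(\cF,\cG))\to\Ext^1_V(\cF,\cG)\to H^0(V,\cExt^1(\cF,\cG))\to H^2(V,\cHom(\cF,\cG)).$$
After shrinking, its terms are free, and by (1) it stays exact after tensoring with $K$. Since $\cF$ is flat, extensions restrict to $V_t$. So this sequence maps to the corresponding sequence on $V_t$, and the five lemma completes the proof.
\end{proof}

By Noetherian induction, Lemma \ref{base-change} can be applied over any Noetherian $T$. One replaces $T$ by a disjoint union of finitely many integral affine locally closed subschemes that cover it. We refer to this as \emph{stratifying} $T$. It loses no geometric points.

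\subsection{Operations on bounded families}

\begin{Proposition}\label{operations}
Let $\cS_1$ and $\cS_2$ be bounded families on $X/S$, and let $(s,E_1)\in\cS_1$ and $(s,E_2)\in\cS_2$ range over all members with the same $s$. Then the following families are bounded:
\begin{enumerate}[label={\rm(\arabic*)}]
\item the kernels, images and cokernels of all homomorphisms $E_1\to E_2$;
\item all direct summands of $E_1$;
\item all extensions of $E_1$ by $E_2$;
\item the sheaves $h_s^*E_1$ and $g_{s*}E_1$, for fixed morphisms $h\colon Y\to X$ and $g\colon X\to W$ of proper $S$-schemes.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(T_i,\cE_i)$ parametrize $\cS_i$. Put $T=T_1\times_ST_2$ and pull both sheaves back to $X_T$. Each pair $(E_1,E_2)$ is then the fiber of $(\cE_1,\cE_2)$ at a geometric point of $T$. After stratifying $T$ and passing to one stratum, we can assume that $T=\Spec A$ satisfies Lemma \ref{base-change} (3).

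Let $H\to T$ be the affine space whose points in an $A$-algebra $B$ form the module $\Hom(\cE_1,\cE_2)\otimes_AB$. On $X_H$ there is a tautological homomorphism $u$, and every homomorphism $E_1\to E_2$ is a geometric fiber of $u$. Stratify $H$ so that Lemma \ref{base-change} (1) holds for $u$. Then $\ker u$, $\im u$ and $\coker u$ parametrize the families in (1). A direct summand is the image of an endomorphism, so (2) follows.

In the same way, the affine space attached to $\Ext^1(\cE_1,\cE_2)$ carries a tautological extension. Its geometric fibers include all extensions of $E_1$ by $E_2$, which gives (3).

The assertion on pullbacks is clear. The one on direct images follows by stratifying $T_1$ and using Lemma \ref{base-change} (2).
\end{proof}

\begin{Lemma}\label{locally-free}
A bounded family of vector bundles can be parametrized by a pair $(T,\cE)$ in which $\cE$ is a vector bundle on $X_T$.
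\end{Lemma}

\begin{proof}
After stratifying $T$ we can assume that $X_T$ and $\cE$ are $T$-flat. By the fiberwise criterion for flatness, $\cE$ is locally free at a point exactly when its restriction to the fiber is locally free there. The locus where $\cE$ is not locally free is closed, so its image in $T$ is closed. Removing this image discards no member of the family.
\end{proof}

\section{Descent of boundedness}

We use the following form of d\'evissage (cf.\ \cite[3.1.2 and 3.1.3]{EGA3}). Condition (b) is what allows the sheaves in (c) to have arbitrary generic rank.

\begin{Lemma}\label{devissage}
Let $X$ be a Noetherian scheme. Let $\cC$ be a class of coherent sheaves on $X$ that contains $0$ and satisfies the following conditions.
\begin{enumerate}[label={\rm(\alph*)}]
\item If two terms of a short exact sequence lie in $\cC$, then so does the third.
\item Direct summands of members of $\cC$ lie in $\cC$.
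\item For every integral closed subscheme $Z\subset X$, the class $\cC$ contains an $\cO_Z$-module that is nonzero at the generic point of $Z$.
\end{enumerate}
Then $\cC$ contains every coherent sheaf on $X$.
\end{Lemma}

\begin{proof}
Suppose not, and choose $\cF\notin\cC$ with minimal support. The sheaf $\cF$ has a finite filtration whose quotients are nonzero ideal sheaves on integral closed subschemes (see \cite[Tag 01YF]{Stacks}). By (a), one of the quotients is not in $\cC$. So we can assume that $\cF$ is a module of generic rank $a>0$ on an integral closed subscheme $Z$. By minimality, $\cC$ contains all coherent sheaves supported on proper closed subsets of $Z$.

Let $\cG\in\cC$ be an $\cO_Z$-module of generic rank $b>0$. Choose an isomorphism between the generic stalks of $\cF^{\oplus b}$ and $\cG^{\oplus a}$, and extend its graph to a coherent subsheaf $\cH\subset\cF^{\oplus b}\oplus\cG^{\oplus a}$. The kernels and cokernels of both projections of $\cH$ vanish at the generic point of $Z$, so they lie in $\cC$. Applying (a) repeatedly, we find that $\cG^{\oplus a}$, then $\cH$, and then $\cF^{\oplus b}$ lie in $\cC$. Now (b) gives $\cF\in\cC$, a contradiction.
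\end{proof}

\begin{Theorem}\label{descent}
Let $S$ be a Noetherian scheme and let $f\colon Y\to X$ be a surjective morphism of proper $S$-schemes. Let $\cS$ be a family of vector bundles on $X/S$. Then $\cS$ is bounded if and only if the family $f^*\cS=\{(s,f_s^*E):(s,E)\in\cS\}$ is bounded.
\end{Theorem}

\begin{proof}
One implication is Proposition \ref{operations} (4). Assume that $f^*\cS$ is bounded. This assumption and the surjectivity of $f$ are preserved by base change. So by Lemma \ref{induction} we can assume that $S$ is integral, and it is enough to show that $\cS$ is \emph{generically bounded}. By this we mean that $\cS_U$ is bounded for some nonempty open $U\subset S$.

Let $\cC$ be the class of coherent sheaves $\cF$ on $X$ for which the family
$$\cS\otimes\cF=\{(s,E\otimes\cF_s):(s,E)\in\cS\}$$
is generically bounded. The open subset $U$ may depend on $\cF$. We check the conditions of Lemma \ref{devissage}.

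Let $0\to\cF'\to\cF\to\cF''\to0$ be exact. By Lemma \ref{base-change} (1), it stays exact on the geometric fibers over some nonempty open subset of $S$. Let $(s,E)\in\cS$ lie over this subset. Since $E$ is locally free, the sequence
$$0\to E\otimes\cF'_s\to E\otimes\cF_s\to E\otimes\cF''_s\to0$$
is exact. Each of its terms is a kernel, an extension or a cokernel formed from the other two. So (a) follows from Proposition \ref{operations} (1) and (3). Condition (b) follows from Proposition \ref{operations} (2).

For (c), let $Z\subset X$ be an integral closed subscheme. Put $Y'=Y\times_XZ$, let $g\colon Y'\to X$ be the natural morphism, and set $\cG=g_*\cO_{Y'}$. This is a coherent $\cO_Z$-module. Its generic stalk is the ring of functions on the generic fiber of $Y'\to Z$. This ring is nonzero because $f$ is surjective.

By Lemma \ref{base-change} (2), we have $\cG_s\simeq g_{s*}\cO_{Y'_s}$ for all $s$ over some nonempty open subset of $S$. For such $s$ the projection formula gives
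$$E\otimes\cG_s\simeq g_{s*}\bigl((f_s^*E)|_{Y'_s}\bigr).$$
The sheaves on the right form a bounded family by Proposition \ref{operations} (4). Hence $\cG\in\cC$, which proves (c).

By Lemma \ref{devissage} we have $\cO_X\in\cC$. This says that $\cS$ is generically bounded.
\end{proof}

\section{Nef bundles on proper schemes}

We first treat smooth projective families and then apply Theorem \ref{descent} to alterations.

\subsection{Smooth projective families}

Let $Y\to S$ be a smooth projective morphism of Noetherian schemes with geometrically connected fibers of dimension $d\ge1$. Let $H$ be a relatively very ample line bundle. Slopes are taken with respect to $H$, and $K_Y$ denotes the canonical class of a fiber.

The next result is a special case of \cite[Theorem 4.4]{La04}. We have used the Riemann--Roch theorem to express the conditions on the first three coefficients of the Hilbert polynomial in terms of Chern classes.

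\begin{Theorem}[Langer]\label{langer}
A family of vector bundles $E$ of fixed rank on $Y/S$ is bounded if it satisfies the following conditions:
\begin{enumerate}[label={\rm(\roman*)}]
\item $c_1(E)H^{d-1}$ takes finitely many values;
\item $\mu_{\max}(E)$ is bounded above;
\item if $d\ge2$, then $\bigl(c_1(E)^2-2c_2(E)-c_1(E)K_Y\bigr)H^{d-2}$ is bounded below.
\end{enumerate}
\end{Theorem}

We call a family of line bundles \emph{numerically bounded} if there is a bounded family $\cL$ of line bundles such that each member $(s,L)$ is numerically equivalent to some $(s,L')\in\cL$. This property is preserved by pullback and by base change. The proof below uses the usual numerical inequalities for nef bundles (cf.\ \cite[\S 2]{DPS}).

\begin{Proposition}\label{smooth}
A family of nef vector bundles of fixed rank $r$ on $Y/S$ with numerically bounded determinants is bounded.
\end{Proposition}

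\begin{proof}
Intersection numbers of line bundles are locally constant in smooth projective families. So by Lemma \ref{locally-free}, the number $c_1(E)H^{d-1}$ takes finitely many values, which gives (i). If $d\ge 2$, the same holds for $c_1(E)^2H^{d-2}$ and $c_1(E)K_YH^{d-2}$.

Let $E'\subset E$ be a nonzero saturated subsheaf. Along a general complete intersection curve, $E/E'$ is a locally free quotient of a nef bundle. Hence it has nonnegative degree, and $c_1(E')H^{d-1}\le c_1(E)H^{d-1}$. The right-hand side is nonnegative, so
$$\mu_{\max}(E)\le c_1(E)H^{d-1}.$$
This gives (ii).

Assume that $d\ge2$. Let $\pi\colon\PP(E)\to Y_s$ be the projection and let $\xi=c_1(\cO_{\PP(E)}(1))$. Since $\xi$ and $\pi^*H$ are nef, we have
$$\bigl(c_1(E)^2-c_2(E)\bigr)H^{d-2}=\xi^{r+1}(\pi^*H)^{d-2}\ge0.$$
So the expression in (iii) is at least $-\bigl(c_1(E)^2+c_1(E)K_Y\bigr)H^{d-2}$, and it is bounded below. We conclude by Theorem \ref{langer}.
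\end{proof}

\subsection{The general case}

\begin{Lemma}\label{alteration}
Let $Z$ be an integral Noetherian scheme and let $X\to Z$ be proper. Then there exist an integral affine scheme $Z'$, a dominant morphism of finite type $Z'\to Z$, and a surjective $Z'$-morphism
$$f\colon Y_1\sqcup\dots\sqcup Y_m\longrightarrow X_{Z'},$$
where each $Y_j\to Z'$ is smooth and projective with geometrically connected fibers.
\end{Lemma}

\begin{proof}
By \cite[Theorem 4.1]{dJ}, every irreducible component of the geometric generic fiber of $X\to Z$ is the image of a smooth connected projective variety. These varieties and maps are defined over a finite extension of the function field of $Z$. So they spread out over some integral affine $Z'$, dominant and of finite type over $Z$. After shrinking $Z'$, the $Y_j$ have the stated properties.

The complement of the image of $f$ is open in $X_{Z'}$ and misses the generic fiber. Its image in $Z'$ is therefore constructible and not dense. Hence $f$ becomes surjective after shrinking $Z'$ again.
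\end{proof}

\begin{Theorem}\label{nef-bounded}
Let $X\to S$ be a proper morphism of Noetherian schemes. Then every family $\cS$ of nef vector bundles of fixed rank on $X/S$ with numerically bounded determinants is bounded.
\end{Theorem}

\begin{proof}
Let $Z\subset S$ be an integral closed subscheme, and apply Lemma \ref{alteration} to $X_Z\to Z$. The pullback of $\cS_{Z'}$ to each $Y_j$ consists of nef bundles with numerically bounded determinants. It is bounded by Proposition \ref{smooth}, or trivially if $Y_j$ has relative dimension $0$. So $f^*\cS_{Z'}$ is bounded. By Theorem \ref{descent} the family $\cS_{Z'}$ is bounded, and the theorem follows from Lemma \ref{induction}.
\end{proof}

A numerically flat bundle is nef, and its determinant is numerically equivalent to the trivial line bundle. So Theorem \ref{main1} is a special case of Theorem \ref{nef-bounded}.

\section{Applications to numerically flat bundles}

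\subsection{Moduli in characteristic zero}

Let $X\to S$ be a flat proper morphism of Noetherian schemes. The stack $\Bun_r(X/S)$ of rank $r$ vector bundles is an open substack of the stack of $S$-flat coherent sheaves. Hence it is algebraic and locally of finite type over $S$ (see \cite[Theorem 2.1]{Lieblich}).

We use the following criterion (see \cite[Proposition 5.1]{La11}). Let $(Y,H)$ be a smooth connected polarized variety of dimension $d\ge1$ over an algebraically closed field of characteristic zero. A vector bundle $E$ on $Y$ is numerically flat if and only if it is slope semistable, $c_1(E)H^{d-1}=0$ and, when $d\ge 2$, $\mathrm{ch}_2(E)H^{d-2}=0$.

\begin{Theorem}\label{stack}
Let $X\to S$ be a flat proper morphism of Noetherian $\QQ$-schemes. Then the numerically flat bundles form an open substack of $\Bun_r(X/S)$, which is of finite type over $S$.
\end{Theorem}

\begin{proof}
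Let $T$ be an $S$-scheme of finite type and let $\cE$ be a rank $r$ vector bundle on $X_T$. Let $T^{\circ}\subset T$ be the set of points over which $\cE$ is numerically flat. To prove that $T^\circ$ is open, we show that it is constructible and stable under generization.

Let $Z\subset T$ be an integral closed subscheme, and choose $Z'$ and $f$ as in Lemma \ref{alteration}. A fiber of $\cE_{Z'}$ is numerically flat exactly when its pullbacks to all the $Y_j$ are. Slope semistability is an open condition, and Chern numbers are locally constant. By the criterion above, the preimage of $T^{\circ}$ in $Z'$ is therefore open. It is thus empty or dense. By Chevalley's theorem, some nonempty open subset of $Z$ is either disjoint from $T^{\circ}$ or contained in it. This holds for all $Z$, so $T^{\circ}$ is constructible.

Next let $R$ be a discrete valuation ring with a morphism $\Spec R\to T$. The closure of an integral curve in the generic fiber of $\PP(\cE_R)$ is flat and proper over $R$. Its special fiber is an effective $1$-cycle on which $\cO(1)$ has the same degree. So if $\cE_R$ is nef on the special fiber, then it is nef on the generic fiber. The same applies to $\cE_R^{\vee}$, and hence $T^{\circ}$ is stable under generization. This proves openness.

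By Theorem \ref{main1} and Lemma \ref{locally-free}, we can choose $(T,\cE)$ so that it parametrizes all numerically flat bundles of rank $r$. Then the Noetherian scheme $T^{\circ}$ surjects onto our open substack. So this substack is quasi-compact over $S$, and hence of finite type.
\end{proof}

\subsection{Frobenius pullbacks and Chern classes}

On any proper scheme, the Chern classes of a numerically flat bundle are numerically trivial by \cite[Proposition 3.3]{FL}. That statement can be checked on an alteration. The cohomological statement below cannot be checked in this way, because pullback to an alteration need not be injective on the cohomology of a singular scheme.

\begin{Theorem}\label{chern}
Let $X$ be a proper scheme over an algebraically closed field $k$ of characteristic $p>0$, and let $F$ be its absolute Frobenius morphism.
\begin{enumerate}[label={\rm(\arabic*)}]
\item A vector bundle $E$ of rank $r$ on $X$ is numerically flat if and only if the family $\{(F^n)^*E\}_{n\ge0}$ is bounded.
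\item There is an integer $N=N(X,r)>0$ such that $Nc_i(E)=0$ in $H^{2i}(X,\ZZ_{\ell}(i))$ for all numerically flat $E$ of rank $r$, all $i>0$ and all primes $\ell\ne p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) If $E$ is numerically flat, then so is every $(F^n)^*E$, and Theorem \ref{main1} applies.

Conversely, assume that these bundles form a bounded family. Let $\nu\colon C\to X$ be a morphism from a smooth connected projective curve. The bundles $(F_C^n)^*\nu^*E\simeq\nu^*(F^n)^*E$ form a bounded family on $C$. So the degrees of their quotient line bundles are bounded below, and the degrees of their line subbundles are bounded above. Since $F_C^*$ multiplies degrees by $p$, the bundle $\nu^*E$ has no quotient line bundle of negative degree and no line subbundle of positive degree. As $\nu$ is arbitrary, both $E$ and $E^{\vee}$ are nef.

(2) Let $\cE$ be a vector bundle on $X\times_kT$ that parametrizes all numerically flat bundles of rank $r$, with $T$ of finite type over $k$. Let $m$ be the number of connected components of $T$. By proper base change, $c_i(\cE)$ modulo $\ell^e$ defines a section of the constant sheaf on $T$ with value $H^{2i}(X,\ZZ/\ell^e(i))$. So for $t\in T(k)$, the class $c_i(\cE_t)$ depends only on the component that contains $t$.

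Let $E$ be numerically flat of rank $r$. Among the bundles $E,F^*E,\dots,(F^m)^*E$, two occur over the same component, say $(F^a)^*E$ and $(F^b)^*E$ with $a<b$. The splitting principle gives $c_i(F^*E)=p^ic_i(E)$. Hence
$$p^{ia}\bigl(p^{i(b-a)}-1\bigr)c_i(E)=0.$$
Here $p$ is a unit in $\ZZ_{\ell}$ and $1\le b-a\le m$, while $c_i(E)=0$ for $i>r$. So we can take $N=p^{\,r!\,m!}-1$.
\end{proof}

\subsection{Finite fields}

\begin{Theorem}\label{finite}
Let $X$ be a proper scheme over a finite field $k$, let $L$ be a line bundle on $X$ and let $r\ge1$. Then there are only finitely many isomorphism classes of nef vector bundles $E$ of rank $r$ on $X$ with $\det E$ numerically equivalent to $L$.
\end{Theorem}

\begin{proof}
By Chow's lemma there is a surjection $f\colon Y\to X$ with $Y$ projective over $k$. By Theorem \ref{nef-bounded}, the bundles $f^*E$ form a bounded family over $\bar k$. So they have finitely many Hilbert polynomials and bounded Castelnuovo--Mumford regularity (see \cite[Lemma 1.7.6]{HL}). Therefore they are all quotients, over $k$, of a single sheaf $\cO_Y(-n)^{\oplus M}$. They correspond to $k$-points of finitely many Quot schemes of finite type, so they fall into finitely many isomorphism classes.

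Let $\cC$ be the class of coherent sheaves $\cF$ on $X$ for which the sheaves $E\otimes\cF$ fall into finitely many isomorphism classes. For any two coherent sheaves on $X$, the groups $\Hom$ and $\Ext^1$ are finite. Hence $\cC$ satisfies conditions (a) and (b) of Lemma \ref{devissage}.

For an integral closed subscheme $Z\subset X$, let $g\colon Y'=Y\times_XZ\to X$ be the natural map. Then $E\otimes g_*\cO_{Y'}\simeq g_*((f^*E)|_{Y'})$, so $g_*\cO_{Y'}\in\cC$. As in the proof of Theorem \ref{descent}, this gives (c). Thus $\cO_X\in\cC$, as required.
\end{proof}

\begin{Remark}
Take $L=\cO_X$. Then $F^*$ maps the finite set of numerically flat bundles of rank $r$ to itself. So there are integers $0\le a<b$, depending only on $X$ and $r$, such that $(F^a)^*E\simeq(F^b)^*E$ for all these bundles. A Frobenius periodic bundle is trivialized by a finite \'etale cover (see \cite[Satz 1.4]{LS}). This recovers W\"urthen's theorem, with one cover and one power of Frobenius that work for all bundles of rank $r$.
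\end{Remark}

\begin{thebibliography}{SGA6}

\bibitem[dJ96]{dJ}
A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

\bibitem[DPS94]{DPS}
J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[DW20]{DW}
C.~Deninger and A.~Werner, \emph{Parallel transport for vector bundles on $p$-adic varieties}, J. Algebraic Geom. \textbf{29} (2020), 1--52.

\bibitem[EGA3]{EGA3}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{11} (1961).

\bibitem[EGA4]{EGA4}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{24} (1965).

\bibitem[FL22]{FL}
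M.~Fulger and A.~Langer, \emph{Positivity vs. slope semistability for bundles with vanishing discriminant}, J. Algebra \textbf{609} (2022); arXiv:2112.14929.

\bibitem[Gro61]{FGA}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Expos\'e 221, 1960/61.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[Lan04]{La04}
A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004), 251--276.

\bibitem[Lan11]{La11}
A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

\bibitem[Lan12]{La12}
A.~Langer, \emph{On the S-fundamental group scheme. II}, J. Inst. Math. Jussieu \textbf{11} (2012), 835--854; arXiv:0912.2623.

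\bibitem[Lan23]{La23}
A.~Langer, \emph{Simpson's correspondence on singular varieties in positive characteristic}, arXiv:2302.05668.

\bibitem[Lie06]{Lieblich}
M.~Lieblich, \emph{Remarks on the stack of coherent algebras}, Int. Math. Res. Not. (2006), Art. ID 75273.

\bibitem[LS77]{LS}
H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem[LZ25]{LZ}
A.~Langer and L.~Zhang, \emph{$F$-divided bundles on normal $F$-finite schemes}, arXiv preprint, October 2025.

\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck and L.~Illusie (eds.), \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[W\"ur23]{Wu}
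M.~W\"urthen, \emph{Vector bundles with numerically flat reduction on rigid analytic varieties and $p$-adic local systems}, Int. Math. Res. Not. (2023).

\end{thebibliography}

\end{document}
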